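\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Cls}{\mathcal{S}}
\newcommand{\Pow}{\mathsf{P}}
\newcommand{\sh}{\mathbf{a}}
\newcommand{\yo}{\mathbf{y}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ax}[1]{\textup{\textbf{(U#1)}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sh}{Sh}

\title{Strict universes of subobjects in Grothendieck topoi}
\author{Claude}
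\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gratzer, Shulman and Sterling proved that the relatively $\kappa$-compact maps
of a Grothendieck topos, as $\kappa$ ranges over sufficiently large inaccessible
cardinals, form a cumulative hierarchy of universes with the \emph{realignment}
property. They obtain their generic families from a small object argument.

We show that the membership relation on the small subobjects of one explicit
sheaf will do instead. Realignment then asks that a partial fibrewise embedding
extend to a total one, and a single formula gives the extension. The proof needs
no transfinite construction and no previously constructed universe. The same
formula shows that, in any elementary topos, a universe with descent has a
generic family satisfying realignment.
\end{abstract}

\tableofcontents

\section{Introduction}

A universe in a topos is a class of ``small'' maps, closed under the operations
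of dependent type theory, whose members are all pullbacks of one generic family.
Hofmann and Streicher~\cite{HS} constructed universes of presheaves from
Grothendieck universes of sets, and Streicher~\cite{Streicher} obtained
universes of sheaves by sheafifying them.

The semantics of type theory often requires more of the generic family: a
classifying map chosen over a subobject of the base should extend to the whole
base. This property, called \emph{realignment}, appears in Voevodsky's
simplicial model~\cite{KL}. It was isolated by Shulman~\cite{Shulman15}, and an
internal form of it is one of the axioms of Orton and Pitts~\cite{OP}. The
Hofmann--Streicher family has the property, for which Awodey~\cite{Awodey} gives
a short proof, but its sheafification need not~\cite[\S2.3]{GSS}.

Gratzer, Shulman and Sterling~\cite[\S4]{GSS} showed that every Grothendieck
topos nevertheless has a cumulative hierarchy of universes with realignment.
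Their proof adapts a small object argument of
Shulman~\cite{Shulman15,Shulman19}, which is the only earlier method we know of
for general sheaf topoi. They establish descent for several kinds of colimit,
show that these colimits preserve relative compactness, choose a generating set
of monomorphisms, and prove that the monomorphisms admitting realignment form a
saturated class. The generic family is then built by adjoining solutions to
realignment problems in $\kappa$ stages, and further transfinite inductions
compare the levels of the hierarchy.

In this paper we prove the same theorem without any of these steps. We write
down the generic family, the solution to each realignment problem, and the
inclusions between levels.

\subsection{Axioms for universes}

We use the axioms of Streicher~\cite{Streicher}, numbered as in~\cite{GSS}.

\begin{notation}
For arrows $f,g$ of a topos $\E$, we write $\alpha\colon f\to g$ for a
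commutative square, with components $\alpha_0$ between the domains and
$\alpha_1$ between the codomains. It is \emph{cartesian} if it is a pullback,
and a \emph{cartesian monomorphism} if in addition $\alpha_1$, and hence
$\alpha_0$, is monic. We write $\Pow X=\Omega^X$ for the power object of $X$.
\end{notation}

\begin{definition}
A class $\Cls$ of arrows of $\E$ is a \emph{universe} if it satisfies the first
five of the following axioms.
\begin{description}
\item[(U1)] Every pullback of a member of $\Cls$ belongs to $\Cls$.
\item[(U2)] Every monomorphism belongs to $\Cls$.
\item[(U3)] Composites of members of $\Cls$ belong to $\Cls$.
\item[(U4)] For $g\colon B\to A$ and $f\colon A\to I$ in $\Cls$, the dependent
  product $f_*g$ belongs to $\Cls$.
\item[(U5)] Some $\pi\colon E\to U$ in $\Cls$ is \emph{generic}: each
  $f\in\Cls$ admits a cartesian square $f\to\pi$.
\item[(U6)] The map $\Omega\to1$ belongs to $\Cls$.
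\item[(U7)] (Descent) If the pullback of $f$ along an epimorphism belongs to
  $\Cls$, so does $f$.
\item[(U8)] (Realignment) The generic family $\pi$ has the following property.
  For each $f\in\Cls$, cartesian monomorphism $\beta\colon h\to f$ and cartesian
  square $\alpha\colon h\to\pi$, there is a cartesian square $\bar\alpha$ with
  $\bar\alpha\beta=\alpha$:
  \[
  \begin{tikzcd}
    h \arrow[r,"\alpha"] \arrow[d,tail,"\beta"'] & \pi \\
    f \arrow[ur,dashed,"\bar\alpha"'] &
  \end{tikzcd}
  \]
\end{description}
\end{definition}

\subsection{From realignment to fibrewise embeddings}

\begin{definition}
An \emph{embedding} of a family $f\colon X\to\Gamma$ in an object $K$ is a map
$k\colon X\to K$ such that $\langle f,k\rangle\colon X\to\Gamma\times K$ is
monic. In the internal language, this says that $f(x)=f(y)$ and $k(x)=k(y)$
together imply $x=y$.
\end{definition}

Let $U$ be the object of small subobjects of some object $K$. To classify a
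small family by the membership relation over $U$ is the same as to embed it in
$K$. We therefore want an object $K$ for which embeddings given over a subobject
of the base always extend.

It is easy to find an object $L$ in which each small family has \emph{some}
embedding $j$. Given another embedding $k$, defined only where a proposition
$\varphi$ holds, one would like to use $k$ where $\varphi$ holds and $j$
elsewhere. A general topos does not allow this case distinction. We avoid it by
taking
\[
  K=\{\,S\subseteq L\times\Omega \mid L\times\{\top\}\subseteq S\,\}
\]
and adding the tag $(j(x),\varphi)$ to the set assigned to $x$,
unconditionally. Where $\varphi$ holds, the tag was already there and nothing
changes. If two elements of a fibre receive the same set, then comparing tags
shows that either $\varphi$ holds or they have the same image under $j$. In both
cases they are equal.

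Several ingredients are borrowed. Objects of small subobjects come from the
algebraic set theory of Joyal and Moerdijk~\cite{JM}, and their use together
with an object into which all others embed is familiar from the work of
Simpson~\cite{Simpson} and of Awodey, Butz, Simpson and Streicher~\cite{ABSS}.
Lemma~\ref{lem:definable} says that smallness is definable in the sense of
B\'enabou~\cite{Benabou}. Our numbering of fibres by ordinals recalls
Voevodsky's well-ordered morphisms~\cite{KL}. The extension formula refines the
usual proof that power objects are injective, and the tag plays the role of the
join $L\star\varphi$ in the theory of recollement, which is related to
realignment in~\cite[\S5.2]{GSS}. What we believe to be new is the choice of
$K$, its extension property (Lemma~\ref{lem:extend}), and the resulting proof of
realignment.

\subsection{Structure of the paper}

\noindent\textbf{Section~\ref{sec:small}.} We identify the relatively
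$\kappa$-compact maps of sheaves with the maps whose fibres have fewer than
$\kappa$ elements, check \Ax{1--4,6,7}, and construct $L$. This material is
routine, but we include the proofs.

\smallskip
\noindent\textbf{Section~\ref{sec:main}.} We prove the extension lemma and
deduce the theorem of Gratzer, Shulman and Sterling: these maps satisfy
\Ax{1--8} (Corollary~\ref{cor:main}), and their generic families form a
cumulative hierarchy (Theorem~\ref{thm:hierarchy}).

\smallskip
\noindent\textbf{Section~\ref{sec:elementary}.} We apply the same argument to
universes in elementary topoi.

\paragraph{Foundational assumptions.}
We work in ZFC, and ``inaccessible'' means uncountable and strongly
inaccessible. We take for granted the elementary theory of sheaves and the
internal language of a topos~\cite[Chapters III, IV and VI]{MM}, and the fact
that $\kappa$-filtered colimits of sets commute with limits indexed by
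categories with fewer than $\kappa$ arrows~\cite[\S6.4]{Borceux}. No result about
universes is assumed.

\section{Preliminaries on smallness and \texorpdfstring{$\kappa$}{kappa}-compactness}
\label{sec:small}

Fix a Grothendieck topos $\E=\Sh(\C,J)$ and an inaccessible cardinal
$\kappa>|\C|$, where $|\C|$ is the number of arrows of $\C$. We write $\yo$ for
the Yoneda embedding and $\sh$ for sheafification, which preserves finite
limits. Put $h_c=\sh\yo c$, so that $\Hom(h_c,X)\cong X(c)$ for each sheaf $X$.
The restriction of $x\in X(c)$ along $u\colon d\to c$ is written $x\cdot u$.

\subsection{Small maps and relatively compact maps}

\begin{definition}
An object $X$ of $\E$ is \emph{$\kappa$-compact} if $\Hom(X,-)$ preserves
$\kappa$-filtered colimits. A map $X\to Y$ is \emph{relatively $\kappa$-compact}
if $Z\times_YX$ is $\kappa$-compact for every map $Z\to Y$ with $\kappa$-compact
domain. These maps form the class $\Cls_\kappa$.
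\end{definition}

\begin{definition}
A set is \emph{$\kappa$-small}, or simply \emph{small}, if it has fewer than
$\kappa$ elements. A presheaf is small if all its values are small. A map of
sheaves $f\colon X\to Y$ is small if, for all $c\in\C$ and $y\in Y(c)$, the
\emph{fibre} $X_y=f_c^{-1}(y)\subseteq X(c)$ is small.
\end{definition}

By inaccessibility, small sets are closed under power sets and under sums and
products indexed by small sets. Hence subobjects and finite limits of small
presheaves are small, and the maps between two small presheaves form a small
set.

\begin{lemma}\label{lem:size}
The sheafification of a small presheaf is small, and so is the power object of a
small sheaf. In particular, $h_c$ and $\Omega=\Pow1$ are small.
\end{lemma}

\begin{proof}
We have $\sh X=X^{++}$, where $X^+(c)$ is a quotient of
$\coprod_{R\in J(c)}\Hom(R,X)$. When $X$ is small, this is a small sum of small
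sets. For a small sheaf $X$, the set $(\Pow X)(c)$ of subsheaves of the small
sheaf $h_c\times X$ is small.
\end{proof}

\begin{lemma}\label{lem:compact}
A sheaf is $\kappa$-compact if and only if it is small. A map of sheaves belongs
to $\Cls_\kappa$ if and only if it is small.
\end{lemma}

\begin{proof}
For a small presheaf $Z$, the functor $\Hom(Z,-)$ on presheaves is a limit of
evaluation functors, indexed by the elements of $Z$. The indexing category has
fewer than $\kappa$ arrows, so $\Hom(Z,-)$ preserves $\kappa$-filtered colimits.
Applying this to representables and covering sieves shows that sheaves are
closed under $\kappa$-filtered colimits of presheaves. Applying it to a small
sheaf then shows that this sheaf is $\kappa$-compact in $\E$.

Conversely, a small set of sections of a sheaf $X$ generates a small
subpresheaf, whose sheafification is a small subsheaf of $X$. Thus $X$ is the
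$\kappa$-filtered union of its small subsheaves. If $X$ is $\kappa$-compact,
then $\id_X$ factors through one of them, so $X$ is small.

Now let $f\colon X\to Y$ be small and let $g\colon Z\to Y$ have small domain.
Then $(Z\times_YX)(c)=\coprod_{z\in Z(c)}X_{g(z)}$ is small, so
$f\in\Cls_\kappa$. Conversely, let $f\in\Cls_\kappa$ and regard $y\in Y(c)$ as a
map $h_c\to Y$. The sheaf $h_c\times_YX$ is small, and $X_y$ is the fibre of
$(h_c\times_YX)(c)\to h_c(c)$ over the image of $\id_c$. Hence $f$ is small.
\end{proof}

\subsection{Closure properties}

\begin{lemma}\label{lem:definable}
For every map $f\colon X\to Y$ there is a subobject $[f]\subseteq Y$ such that a
map $g\colon Z\to Y$ factors through $[f]$ if and only if
$g^*f\in\Cls_\kappa$.
\end{lemma}

\begin{proof}
Define a subpresheaf of $Y$ by
\[
  [f](c)=\{\,y\in Y(c)\mid X_{y\cdot v}\text{ is small for every }
  v\colon d\to c\,\}.
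\]
The fibres of $g^*f$ are the sets $X_{g(z)}$, and $g(z)\cdot v=g(z\cdot v)$. So
$g^*f$ is small exactly when $g$ factors through $[f]$.

To see that $[f]$ is a subsheaf, let $y\in Y(c)$ and suppose that $y\cdot u$
lies in $[f]$ for all $u$ in a covering sieve $R$. As $X$ is a sheaf,
restriction gives an injection $X_y\to\prod_{u\in R}X_{y\cdot u}$, so $X_y$ is
small. The same argument applies to each $y\cdot v$, using the covering sieve
$v^*R$. Hence $y\in[f](c)$.
\end{proof}

\begin{proposition}\label{prop:closure}
The class $\Cls_\kappa$ satisfies \Ax{1--4,6,7}.
\end{proposition}

\begin{proof}
We argue with small maps, using Lemma~\ref{lem:compact}. Each fibre of a
pullback of $f$ is a fibre of $f$, each fibre of a monomorphism has at most one
element, and each fibre of a composite of small maps is a small sum of small
sets. This gives \Ax{1--3}, and \Ax{6} follows from Lemma~\ref{lem:size}.

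For \Ax{4}, let $g\colon B\to A$ and $f\colon A\to I$ be small. By adjunction,
the fibre of $f_*g$ over a section $h_c\to I$ is $\Hom_A(h_c\times_IA,B)$. This
is the set of sections of $h_c\times_IB\to h_c\times_IA$. Both of these sheaves
are small, so the set is small.

For \Ax{7}, suppose that $g\colon Z\to Y$ is epic and $g^*f$ is small. Then $g$
factors through $[f]$, so $[f]=Y$ and $f$ is small.
\end{proof}

\subsection{A sheaf of labels}

\begin{construction}\label{con:labels}
Let $\Lambda_\kappa(c)$ be the set of all functions from the set of arrows with
codomain $c$ to the set $\kappa$. The rule $(l\cdot v)(u)=l(vu)$ makes
$\Lambda_\kappa$ a presheaf. We put $L_\kappa=\sh\Lambda_\kappa$.
\end{construction}

\begin{lemma}\label{lem:labels}
Every member of $\Cls_\kappa$ has an embedding in $L_\kappa$.
\end{lemma}

\begin{proof}
Let $f\colon X\to\Gamma$ be small. For each $c$, choose a function
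$n_c\colon X(c)\to\kappa$ that is injective on each fibre of $f_c$; no
naturality is required. Define $j\colon X\to\Lambda_\kappa$ by
\[
  j(x)(u)=n_d(x\cdot u)\qquad\text{for }x\in X(c)\text{ and }u\colon d\to c.
\]
This is natural because $(x\cdot v)\cdot u=x\cdot vu$. Since
$j(x)(\id_c)=n_c(x)$, the map
$\langle f,j\rangle\colon X\to\Gamma\times\Lambda_\kappa$ is monic. Its
sheafification is a monomorphism $X\to\Gamma\times L_\kappa$ with first
component $f$.
\end{proof}

\section{Main result: a universe of subobjects with realignment}
\label{sec:main}

\subsection{Extending embeddings}\label{sec:extend}

\begin{construction}
For an object $L$ of a topos, define
\[
  K(L)=\{\,S\in\Pow(L\times\Omega)\mid\forall l\in L.\ (l,\top)\in S\,\}.
\]
\end{construction}

\begin{lemma}\label{lem:extend}
Suppose that $f\colon X\to\Gamma$ has an embedding $j$ in $L$, and let
$h\colon X'\to\Gamma'$ be the pullback of $f$ to a subobject
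$\Gamma'\subseteq\Gamma$. Then every embedding $k\colon X'\to K(L)$ of $h$
extends to an embedding $\bar k\colon X\to K(L)$ of $f$.
\end{lemma}

\begin{proof}
We reason in the internal language. Let $\varphi\colon X\to\Omega$ classify
$X'\subseteq X$. It factors through $f$, because $X'$ is pulled back from
$\Gamma$. Regard
\[
  R=\{\,(x,l,p)\in X'\times L\times\Omega\mid(l,p)\in k(x)\,\}
\]
as a subobject of $X\times L\times\Omega$, so that $R(x,l,p)$ implies
$\varphi(x)=\top$. Define
\begin{equation}\label{eq:extension}
  \bar k(x)=\bigl\{\,(l,p)\bigm|
    p=\top\ \vee\ R(x,l,p)\ \vee\ (l,p)=(j(x),\varphi(x))\,\bigr\}.
\end{equation}
The first disjunct ensures that $\bar k(x)\in K(L)$.

\emph{The map $\bar k$ extends $k$.} Suppose that $\varphi(x)=\top$. Then the
third disjunct implies the first, and the first implies the second because
$k(x)\in K(L)$. Hence $\bar k(x)=k(x)$.

\emph{The map $\bar k$ is an embedding.} Suppose that $f(x)=f(y)$ and
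$\bar k(x)=\bar k(y)$, and note that $\varphi(x)=\varphi(y)$. The pair
$(j(x),\varphi(x))$ belongs to $\bar k(x)$, and therefore to $\bar k(y)$. By
\eqref{eq:extension},
\[
  \varphi(x)=\top\quad\vee\quad R(y,j(x),\varphi(x))\quad\vee\quad j(x)=j(y).
\]
In the first two cases both $x$ and $y$ lie in $X'$. Then
$k(x)=\bar k(x)=\bar k(y)=k(y)$, and $x=y$ because $k$ is an embedding. In the
third case $x=y$ because $j$ is an embedding.
\end{proof}

\subsection{The generic family}\label{sec:generic}

\begin{construction}\label{con:universe}
Put $K_\kappa=K(L_\kappa)$, and let
\[
  \varepsilon\colon\{\,(A,s)\in\Pow K_\kappa\times K_\kappa\mid s\in A\,\}
  \longrightarrow\Pow K_\kappa
\]
be the first projection. The object of small subobjects of $K_\kappa$ is the
subobject $U_\kappa=[\varepsilon]\subseteq\Pow K_\kappa$ given by
Lemma~\ref{lem:definable}. Let
\[
  E_\kappa=\{\,(A,s)\in U_\kappa\times K_\kappa\mid s\in A\,\},
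\]
with projections $\pi_\kappa\colon E_\kappa\to U_\kappa$ and
$e_\kappa\colon E_\kappa\to K_\kappa$. As $\pi_\kappa$ is the pullback of
$\varepsilon$ to $[\varepsilon]$, it belongs to $\Cls_\kappa$.
\end{construction}

\begin{lemma}\label{lem:classify}
For $f\colon X\to\Gamma$ in $\Cls_\kappa$, the assignment
$\alpha\mapsto e_\kappa\alpha_0$ is a bijection from cartesian squares
$f\to\pi_\kappa$ to embeddings of $f$ in $K_\kappa$.
\end{lemma}

\begin{proof}
A square $\alpha\colon f\to\pi_\kappa$ amounts to a pair of maps
$\alpha_1\colon\Gamma\to U_\kappa$ and $k=e_\kappa\alpha_0\colon X\to K_\kappa$
such that $\langle f,k\rangle$ factors through
\[
  \alpha_1^*E_\kappa=\{\,(\gamma,s)\mid s\in\alpha_1(\gamma)\,\}
  \subseteq\Gamma\times K_\kappa.
\]
The square is cartesian exactly when $\langle f,k\rangle$ is a monomorphism
representing this subobject. Given an embedding $k$, the universal property of
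the power object provides exactly one map $\Gamma\to\Pow K_\kappa$ naming the
subobject $\langle f,k\rangle$. The pullback of $\varepsilon$ along this map is
$f\in\Cls_\kappa$, so the map factors through $U_\kappa$.
\end{proof}

\begin{theorem}\label{thm:realignment}
The family $\pi_\kappa$ is generic for $\Cls_\kappa$ and satisfies \Ax{8}.
\end{theorem}

\begin{proof}
Let $f\in\Cls_\kappa$, let $\beta\colon h\to f$ be a cartesian monomorphism, and
let $\alpha\colon h\to\pi_\kappa$ be cartesian. Then $h\in\Cls_\kappa$, and
$k=e_\kappa\alpha_0$ is an embedding of $h$ in $K_\kappa$. By
Lemmas~\ref{lem:labels} and~\ref{lem:extend}, there is an embedding $\bar k$ of
$f$ with $\bar k\beta_0=k$. Let $\bar\alpha\colon f\to\pi_\kappa$ be the
cartesian square corresponding to $\bar k$ under Lemma~\ref{lem:classify}. The
cartesian squares $\bar\alpha\beta$ and $\alpha$ both correspond to $k$, so they
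are equal. This proves realignment. Genericity is the case in which $h$ is the
identity of the initial object.
\end{proof}

Together with Proposition~\ref{prop:closure}, this gives the main result.

\begin{corollary}\label{cor:main}
For every site $(\C,J)$ and every inaccessible cardinal $\kappa>|\C|$, the
relatively $\kappa$-compact maps of $\Sh(\C,J)$ form a universe satisfying
\Ax{1--8}.
\end{corollary}

\begin{remark}
In~\cite{GSS}, the inaccessible $\kappa$ must exceed a threshold that is itself
chosen larger than $|\C|$. Corollary~\ref{cor:main} therefore covers every topos
and cardinal treated there.
\end{remark}

\subsection{Cumulativity}

We now let $\kappa$ vary over the inaccessible cardinals greater than $|\C|$.
For $\kappa\le\mu$ we have $\Cls_\kappa\subseteq\Cls_\mu$ by
Lemma~\ref{lem:compact}.

\begin{theorem}\label{thm:hierarchy}
There are cartesian monomorphisms
$\iota_{\kappa\mu}\colon\pi_\kappa\to\pi_\mu$ for $\kappa\le\mu$, with
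$\iota_{\kappa\kappa}=\id$ and
$\iota_{\mu\nu}\iota_{\kappa\mu}=\iota_{\kappa\nu}$. If $\kappa<\mu$, then
$U_\kappa$ is $\mu$-compact and $U_\kappa\to1$ belongs to $\Cls_\mu$.
\end{theorem}

\begin{proof}
The inclusions $\Lambda_\kappa\subseteq\Lambda_\mu$ sheafify to monomorphisms
$L_\kappa\to L_\mu$ that are compatible with composition. Treating these as
inclusions, define
\[
  m_{\kappa\mu}\colon K_\kappa\to K_\mu,\qquad
  m_{\kappa\mu}(S)=S\cup(L_\mu\times\{\top\}).
\]
This map is monic, since intersecting with $L_\kappa\times\Omega$ recovers $S$.
The formula also gives $m_{\kappa\kappa}=\id$ and
$m_{\mu\nu}m_{\kappa\mu}=m_{\kappa\nu}$.

Thus $m_{\kappa\mu}e_\kappa$ is an embedding of $\pi_\kappa$ in $K_\mu$. Let
$\iota_{\kappa\mu}$ be the cartesian square corresponding to it under
Lemma~\ref{lem:classify}. Its base sends a subobject of $K_\kappa$ to its image
under the monomorphism $m_{\kappa\mu}$, and so is monic. The equations for
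$\iota$ follow from those for $m$, because a cartesian square is determined by
its embedding.

If $\kappa<\mu$, then $\Lambda_\kappa$ is $\mu$-small. By Lemma~\ref{lem:size},
so are $L_\kappa$ and $U_\kappa\subseteq\Pow\Pow(L_\kappa\times\Omega)$. The
last assertion now follows from Lemma~\ref{lem:compact}.
\end{proof}

Restricting to any poset of inaccessible cardinals above $|\C|$ gives a
hierarchy as in~\cite[\S4.4]{GSS}.

\section{Realignment in elementary topoi}\label{sec:elementary}

Sections~\ref{sec:extend} and~\ref{sec:generic} make no reference to the site.
They use only the structure of an elementary topos, axiom \Ax{1}, and the
conclusions of Lemmas~\ref{lem:definable} and~\ref{lem:labels}. Those two
conclusions hold for any universe with descent.

\begin{corollary}\label{cor:elementary}
In an elementary topos, every class $\Cls$ satisfying \Ax{1,5,7} has a generic
family satisfying \Ax{8}.
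\end{corollary}

\begin{proof}
Let $\pi\colon E\to U$ be any generic family for $\Cls$. For a cartesian square
$\alpha\colon f\to\pi$, the map $\alpha_0$ is an embedding of $f$ in $E$. So
Lemma~\ref{lem:labels} holds for $\Cls$, with $E$ in place of $L_\kappa$.

For Lemma~\ref{lem:definable}, let $f\colon X\to Y$ be any map, and form the
object
\[
  I=\sum_{y:Y}\ \sum_{a:U}\ \mathrm{Iso}\bigl(f^{-1}(y),\pi^{-1}(a)\bigr).
\]
Lifts of a map $g\colon Z\to Y$ to $I$ correspond to cartesian squares
$g^*f\to\pi$. Let $[f]$ be the image of $I\to Y$. If $g^*f\in\Cls$, then $g$
lifts to $I$ by \Ax{5}, and so factors through $[f]$. Conversely, if $g$ factors
through $[f]$, then $Z\times_YI\to Z$ is epic. The pullback of $g^*f$ along this
epimorphism is a pullback of $\pi$, so $g^*f\in\Cls$ by \Ax{1,7}.

Construction~\ref{con:universe} and the proof of Theorem~\ref{thm:realignment}
now apply to $K(E)$.
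\end{proof}

\section{Conclusions and future work}

In a Grothendieck topos, the small subobjects of $K(L_\kappa)$ form a universe
with realignment, functorially in $\kappa$, and formula~\eqref{eq:extension}
solves every realignment problem.

Our proof uses choice and excluded middle only to handle cardinals and to number
the fibres in Lemma~\ref{lem:labels}. Corollary~\ref{cor:elementary} uses
neither, so it bears on the constructive questions raised in~\cite[\S7.1]{GSS}:
wherever a universe with descent is available, realignment can be had by
changing the generic family. Without choice, however, the class of pullbacks of
a given family need not satisfy descent. We have not determined whether
realignment lifts from a base topos to its sheaf topoi in the absence of \Ax{7}.

\end{document}
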